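\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Nl}{\underline{N}}
\newcommand{\Nu}{\overline{N}}

\title[The fighter and bomber problems]{Monotone allocation at random
intervention times: the fighter and bomber problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the fighter and bomber problems, in which a stock of ammunition is
spent at the jump times of a Poisson process over a finite horizon. We prove the
conjecture that the fighter's optimal expenditure is non-increasing in the
remaining time. This was known when a missed enemy is either harmless or certain
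to destroy the fighter. Our proof covers all the cases in between, with discrete
or continuous ammunition and in discrete or continuous time. We also obtain a
partial result on the bomber conjecture: with continuous time and ammunition,
the optimal expenditure is increasing in the stock, for all stocks and horizons,
if a missed enemy destroys the bomber with probability at most $1/25$.
\end{abstract}

\maketitle

\noindent \emph{Keywords:} Fighter problem, Bomber problem, Poisson process,
Sequential allocation, Total positivity

\vspace{10pt}

\noindent \textup{2020} \textit{Mathematics Subject Classification}:
\textup{90C40, 93E20, 60G55}

\tableofcontents

\section{Introduction}

A limited resource must often be divided among needs that arise at random times.
Capital is committed when a project appears, and spare parts are used when a
machine fails. The decision maker chooses how much to spend but not when, and
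whatever is spent is missing later. The classical models of this situation are
phrased in terms of an aircraft that carries $x$ units of ammunition, has $t$
units of time left to fly, and meets enemies at the jump times of a Poisson
process. Firing more makes a hit more likely, and an enemy that is missed
destroys the aircraft with probability $v=1-u$. A \emph{bomber} maximizes its
probability of survival. A \emph{fighter} maximizes the expected number of
enemies shot down.

Let $K(x,t)$ be the optimal amount to fire at an encounter. Since the work of
Klinger and Brown \cite{KB}, the literature has centred on three conjectures:
\begin{enumerate}[(A)]
\item $K(x,t)$ is non-increasing in $t$,
\item $K(x,t)$ is non-decreasing in $x$,
\item $x-K(x,t)$ is non-decreasing in $x$.
\end{enumerate}
For the bomber, (A) and (C) are true, see \cite{KB,Samuel,SY} for discrete and
\cite{BGRS} for continuous ammunition. Property (B) is delicate. It fails for
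some hit probabilities close to the usual geometric one \cite{Weber}, and
Kamihigashi \cite{Kamihigashi} found counterexamples by exact computation in the
usual model with discrete time and discrete ammunition. When both are continuous,
the known results describe the region where everything is fired and the behaviour
for small $t$, see \cite{BGS,Bartroff}.

For the fighter, the case $u=1$ is the investment problem of \cite{DLR}, where
all three properties hold. The case $u=0$ is treated in \cite{SSY,BGRS,BS}. There
(A) holds and (B) can fail. Bartroff and Samuel-Cahn \cite{BS} proved (C) for
every $u$, but (A) only for $u\in\{0,1\}$. The survey \cite{Weber} therefore
singles out two unresolved questions: (A) for the \emph{general fighter}, that is
for $0<u<1$, and (B) for the bomber. We are not aware of a later solution of the
former, or of the latter in the continuous model.

Control at Poisson times has also been studied for diffusions and L\'evy
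processes, see \cite{Wang,LS,NPYY,FLRS}. Our approach resembles that of Lempa and
Saarinen \cite{LS}. They use the exponential waiting time to write the optimality
condition in terms of weighted averages, and they find the shape of each average
by comparing it with the current value of its integrand. No convexity is needed
for this, which matters here because the fighter's value need not be concave. We
make a similar comparison for averages over the remaining time. None of the results of
\cite{LS} is used.

Our main contribution is a proof of (A) for the general fighter (proposition
\ref{prop:A}). It holds for every $u\in[0,1]$ and every concave hit probability,
and for discrete or continuous ammunition and time. The proof shows that, after
an affine change of the value, the ratio of the integrand to its average stays
monotone in the stock. Our second result is partial. We prove (B) for the
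continuous bomber, for all $x$ and $t$, when $v\le 1/25$ (proposition
\ref{prop:B}). To our knowledge, (B) has not been proved on the whole state space
of this model for any $v>0$. We do not settle the case $v>1/25$.

Section 2 sets up the problems and records an auxiliary result. Section 3 treats
the fighter and section 4 the bomber. Two examples are given in section 5, and
section 6 lists what remains open.

\section{The Control Problem}

\subsection{The underlying dynamics}

The stock takes values in $\X$, which is either $[0,\infty)$ or
$\{0,1,2,\dots\}$. Enemies arrive according to a Poisson process, whose rate we
normalize to one. If the aircraft has stock $x$ and fires $y\in\X$, $y\le x$,
then the enemy is shot down with probability $a(y)$ and the stock falls to $x-y$.

\begin{assumption}\label{ass:a}
The function $a:\X\to[0,1]$ is continuous, non-decreasing and concave, it is not
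identically zero, and $a(0)=0$.
\end{assumption}

Let $u\in[0,1]$ and $v=1-u$. The aircraft survives the encounter with probability
\[
c(y)=a(y)+u(1-a(y))=u+va(y).
\]
We have $c(y)>0$ for $y>0$. Being concave and non-negative, $c$ is log-concave:
\begin{equation}\label{logconcave}
c(y_1)c(y_4)\le c(y_2)c(y_3)\quad\text{if } y_2,y_3\in[y_1,y_4]
\text{ and } y_2+y_3=y_1+y_4 .
\end{equation}

\subsection{The control problems}

Let $V(x,t)$ be the value of the fighter and $P(x,t)$ that of the bomber when no
enemy is present. Conditioning on the first arrival gives the dynamic programming
equations (see \cite{BGRS,BS})
\begin{align}
V(x,t)&=\int_0^t e^{-(t-r)}\max_{y\le x}\{a(y)+c(y)V(x-y,r)\}\,dr,
\label{fighter}\\
P(x,t)&=e^{-t}+\int_0^t e^{-(t-r)}\max_{y\le x}\{c(y)P(x-y,r)\}\,dr.
\label{bomber}
\end{align}
In either problem, $K(x,t)$ denotes the smallest maximizer of the expression in
braces at $r=t$.

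In the discrete time fighter problem, at most one enemy appears in each period.
Let $p_k\in[0,1]$ be the probability of an arrival in the period that is followed
by $k$ more. Then $V_0=0$ and
\begin{equation}\label{discrete}
V_{k+1}(x)=(1-p_k)V_k(x)+p_k\max_{y\le x}\{a(y)+c(y)V_k(x-y)\}.
\end{equation}
We write $K_k(x)$ for the smallest maximizer in \eqref{discrete}.

\subsection{Auxiliary results}

For a continuous function $f$ on $\X$, define
\[
(Mf)(x)=\max_{y\le x}c(y)f(x-y).
\]
The function $Mf$ is continuous, and it is non-decreasing if $f$ is. Equations
\eqref{fighter} and \eqref{bomber} are equivalent to
\begin{equation}\label{ode}
\partial_tV=\max_{y\le x}\{a(y)+c(y)V(x-y,t)\}-V,\qquad
\partial_t(e^tP)=M(e^tP),
\end{equation}
with $V(\cdot,0)=0$ and $P(\cdot,0)=1$. Since $0\le c\le1$, the right-hand sides
are Lipschitz maps of $C(\X\cap[0,\bar x])$ into itself for every $\bar x$. Hence
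the solutions exist and are unique, and the explicit Euler polygons converge to
them uniformly on compact sets. The Euler scheme for $V$ with step $h\le1$ is
\eqref{discrete} with $p_k=h$.

The next lemma says that $M$ preserves total positivity of order two. This is a
known tool in these problems (see \cite{BGRS}), and we include its short proof.

\begin{lemma}\label{lem:tp}
Let $f$ and $\tilde f$ be positive and continuous, with $\tilde f/f$
non-decreasing. Then for $x<x'$
\[
(M\tilde f)(x)\,(Mf)(x')\le (M\tilde f)(x')\,(Mf)(x).
\]
\end{lemma}

\begin{proof}
Choose $z\le x$ and $z'\le x'$ so that the left-hand side equals
\[
c(x-z)\tilde f(z)\,c(x'-z')f(z').
\]
If $z'>z$, then $\tilde f(z)f(z')\le\tilde f(z')f(z)$, and the product is at most
$c(x'-z')\tilde f(z')\,c(x-z)f(z)$. If $z'\le z$, then by \eqref{logconcave} it
is at most $c(x'-z)\tilde f(z)\,c(x-z')f(z')$. Both bounds are dominated by the
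right-hand side.
\end{proof}

\section{The Solution of the Fighter Problem}

\subsection{The average and its integrand}

Assume for now that $v>0$, and set
\[
H=1+vV,\qquad H_k=1+vV_k .
\]
Because $va=c-u$, we have
\begin{equation}\label{affine}
v\big[a(y)+c(y)V(x-y,t)\big]=c(y)H(x-y,t)-u .
\end{equation}
Thus the optimal expenditures are exactly the maximizers in $MH$. The same holds
in discrete time, where \eqref{discrete} becomes
\begin{equation}\label{Hrec}
H_0=1,\qquad H_{k+1}=(1-p_k)H_k+p_k(MH_k+v).
\end{equation}
Each $H_k$ is non-decreasing and $H_k(0)=1$. By \eqref{Hrec}, $H_k$ is a weighted
average of the constant $1$ and the functions $MH_j+v$, $j<k$. We compare this
average with its next integrand through the ratio
\[
S_k(x)=\frac{(MH_k)(x)+v}{H_k(x)} .
\]

\begin{lemma}\label{lem:ratio}
Let assumption \ref{ass:a} hold and let $v>0$. For every $k\ge0$, the functions
$S_k$ and $H_{k+1}/H_k$ are non-decreasing on $\X$.
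\end{lemma}

\begin{proof}
Since
\begin{equation}\label{quotient}
H_{k+1}/H_k=1-p_k+p_kS_k,
\end{equation}
it suffices to treat $S_k$. The function $S_0=c+v$ is non-decreasing. Suppose
that $S_k$ is non-decreasing. As $S_k(0)=u+v=1$, we have $S_k\ge1$. Hence the
quotient \eqref{quotient} is non-decreasing and at least one. Define
\[
\rho(0)=1,\qquad \rho(x)=\frac{(MH_{k+1})(x)}{(MH_k)(x)}\quad\text{for } x>0 .
\]
Then $\rho\ge1$, and $\rho$ is non-decreasing by lemma \ref{lem:tp}. The identity
$MH_{k+1}=\rho\,MH_k$ holds also at $x=0$, where both sides equal $u$. Therefore
$MH_{k+1}+v=\rho(S_kH_k-v)+v$. Dividing by $H_{k+1}$ gives
\[
S_{k+1}=\Psi\Big(\rho,\frac{v}{H_k},S_k\Big),\qquad
\Psi(\rho,w,S)=\frac{\rho S-(\rho-1)w}{1-p_k+p_kS}.
\]
On the set $\{\rho\ge1,\ 0\le w\le1,\ S\ge1\}$ we have, with $d=1-p_k+p_kS$,
\begin{gather*}
\frac{\partial\Psi}{\partial\rho}=\frac{S-w}{d}\ge0,\qquad
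\frac{\partial\Psi}{\partial w}=-\frac{\rho-1}{d}\le0,\\
\frac{\partial\Psi}{\partial S}=\frac{(1-p_k)\rho+p_k(\rho-1)w}{d^2}\ge0 .
\end{gather*}
The triple $(\rho,v/H_k,S_k)$ takes its values in this set. Its first and third
components are non-decreasing in $x$, and its second is non-increasing. Hence
$S_{k+1}$ is non-decreasing.
\end{proof}

\subsection{Monotonicity in time}

\begin{proposition}[Property (A) for the general fighter]\label{prop:A}
Let assumption \ref{ass:a} hold, and let $u\in[0,1]$ and $x\in\X$. In the fighter
problem, $K(x,t)$ is non-increasing in $t$. For any arrival probabilities
$(p_k)$, $K_k(x)$ is non-increasing in $k$. The same statements hold for the
largest optimal expenditure.
\end{proposition}

\begin{proof}
Let $v>0$ and $t<t'$. By lemma \ref{lem:ratio}, $H_l/H_k$ is non-decreasing
whenever $k\le l$. Take all arrival probabilities equal to $h$, put
$k=\lfloor t/h\rfloor$ and $l=\lfloor t'/h\rfloor$, and let $h\to0$. We find that
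\begin{equation}\label{TP2}
x\mapsto H(x,t')/H(x,t)\quad\text{is non-decreasing.}
\end{equation}
Fix $x$, and let $\phi(y)=c(y)H(x-y,t)$ and $\tilde\phi(y)=c(y)H(x-y,t')$. By
\eqref{TP2}, $\tilde\phi$ is the product of $\phi\ge0$ and a positive
non-increasing function. Thus, for $y<y'$,
\begin{equation}\label{crossing}
\begin{aligned}
\phi(y)\ge\phi(y')&\ \Longrightarrow\ \tilde\phi(y)\ge\tilde\phi(y'),\\
\phi(y)>\phi(y')&\ \Longrightarrow\ \tilde\phi(y)>\tilde\phi(y').
\end{aligned}
\end{equation}
If $y$ is the smallest maximizer of $\phi$, the first implication shows that
$\tilde\phi$ has a maximizer in $[0,y]$. If $y$ is the largest maximizer of
$\phi$, the second shows that all maximizers of $\tilde\phi$ lie in $[0,y]$. In
view of \eqref{affine}, this is the claim in continuous time. In discrete time,
use $H_k$ and $H_{k+1}$ in place of $H(\cdot,t)$ and $H(\cdot,t')$.

The known case $v=0$ follows by a limit. The value depends continuously on $v$,
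by \eqref{ode} and Gronwall's inequality, or by induction in \eqref{discrete}.
Take logarithms in \eqref{TP2}, divide by $v$ and let $v\downarrow0$. This shows
that $V(x,t')-V(x,t)$ is non-decreasing in $x$ when $v=0$. Then \eqref{crossing}
holds for $\phi(y)=a(y)+V(x-y,t)$ and $\tilde\phi(y)=a(y)+V(x-y,t')$, and we
conclude as before. The discrete time case is identical.
\end{proof}

\begin{remark}
For $u=0$ we have $H=1+V$, and \eqref{TP2} is the kind of total positivity on
which the proofs in \cite{BGRS,BS} rest. At $u=1$ it degenerates into increasing
differences. The function $1+vV$ interpolates between these two cases. Note also
that the concavity of $a$ entered only through \eqref{logconcave} and the
positivity of $c$ away from zero.
\end{remark}

\section{Bomber Problem: Monotonicity in the Stock}

We now turn to the continuous bomber problem of \cite{BGS,BGRS}.

\begin{assumption}\label{ass:b}
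We have $\X=[0,\infty)$ and $c(y)=1-ve^{-y}$, where $0<v\le1/25$.
\end{assumption}

\subsection{Necessary conditions}

Let $f$ be a positive $C^1$ function with $0<f'/f<v/u$. Define
\[
\pi_f=\frac{f'}{f+f'}\in(0,v),\qquad Y_f=\log\frac{v}{\pi_f}>0 .
\]
Then $f'/f=v/(e^{Y_f}-v)$, so $f$ is log-concave exactly when $Y_f$ is
non-decreasing. The next lemma identifies $Y_f(z)$ as the amount fired when $z$
is kept.

\begin{lemma}\label{lem:foc}
Suppose that $Y_f$ is non-decreasing. Then the maximum in $(Mf)(x)$ is attained
at a unique $y=y(x)$. With $z=x-y$, it is determined by
\begin{equation}\label{foc}
y=x\quad\text{if } x\le Y_f(0),\qquad y=Y_f(z)\quad\text{if } x>Y_f(0).
\end{equation}
Moreover, $Mf$ is $C^1$ and
\begin{equation}\label{envelope}
(Mf)'(x)=ve^{-y}f(z),\qquad (Mf)(x)+(Mf)'(x)=f(z).
\end{equation}
If $z>0$ and $f$ is smooth near $z$, then $y$ and $Mf$ are smooth near $x$, and
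$y'(x)=Y_f'(z)/(1+Y_f'(z))$.
\end{lemma}

\begin{proof}
The derivative of $\log[c(y)f(x-y)]$ with respect to $y$ is
\[
\frac{v}{e^{y}-v}-\frac{v}{e^{Y_f(x-y)}-v}.
\]
It has the sign of $Y_f(x-y)-y$, which is strictly decreasing in $y$ and positive
at $y=0$. This gives \eqref{foc}. For $x>Y_f(0)$, the function $z(x)$ is the
inverse of $z\mapsto z+Y_f(z)$. Hence $z$ is Lipschitz, and the last claim
follows from the inverse function theorem. Almost everywhere,
\[
(Mf)'=c'(y)f(z)+z'\,[c(y)f'(z)-c'(y)f(z)].
\]
The second term vanishes, because either $z'=0$ or the bracket is zero. The first
term is continuous, and \eqref{envelope} follows.
\end{proof}

We work with the Euler polygon for $e^tP$, whose regularity is easy to track. Fix
$0<h\le1/200$, let $t_k=kh$, and define $F=F^h$ by $F(x,0)=1$ and
\begin{equation}\label{euler}
F(x,t)=F(x,t_k)+(t-t_k)\,(MF(\cdot,t_k))(x),\qquad t_k\le t\le t_{k+1}.
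\end{equation}
For $t>0$, write $\pi(x,t)$ and $Y(x,t)$ for $\pi_f(x)$ and $Y_f(x)$ with
$f=F(\cdot,t)$.

As long as lemma \ref{lem:foc} applies, \eqref{envelope} shows that $\pi(x,t)$ is
a weighted average of zero and the risks $ve^{-y}$ accepted at shorter horizons.
The condition $y=Y(z,t)$ equates the present risk with this average at the stock
that is kept. It is the counterpart of the optimality equation in \cite{LS}, and
we must show that the average is monotone in $x$.

\subsection{Sufficient conditions}

Positivity of $Y_x$ does not propagate by itself, because the equation for $Y_x$
has a negative term that is quadratic in the gap between the average and its
integrand. We control this gap by an upper bound on $Y_x$, and so we propagate
two bounds together. Let $\alpha=0.95$ and
\[
\Nl=0.65+\tfrac12\big(\alpha t+\log(1-e^{-Y})\big),\qquad \Nu=3(t+Y-1).
\]

\begin{lemma}\label{lem:bounds}
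Let assumption \ref{ass:b} hold and let $t>0$. Then $F(\cdot,t)$ is $C^1$ and
$0<F_x/F<v/u$. Outside a finite set, $F(\cdot,t)$ is smooth, $Y_x>0$, and
$N=1/Y_x$ satisfies
\begin{equation}\label{bounds}
\max\{1,\Nl\}\le N\le\Nu .
\end{equation}
\end{lemma}

\begin{proof}
We prove the claim for $t\in(t_k,t_{k+1}]$, assuming it for $0<t\le t_k$. For
$k=0$ we have $F=1+tc$, which has the stated regularity and satisfies
$0<F_x/F<v/u$. For $k\ge1$, lemma \ref{lem:foc} applies to $f=F(\cdot,t_k)$. It
shows that $F(\cdot,t)$ is $C^1$ and smooth outside a finite set. It also shows
that $\pi(x,t)$ is a weighted average, with positive weights, of
$\pi(x,t_k)\in(0,v)$ and $ve^{-y(x)}\in(0,v]$. Hence $0<\pi<v$, and only the
bounds on $Y_x$ remain. Put $b_0=\infty$ and $b_j=Y(0,t_j)$ for $j\ge1$.

\emph{Step 1: the region $x\le b_k$.} Here we also prove by induction that
\begin{equation}\label{spendall}
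Y(x,t)=x+\log\Big(1+\frac{u}{F(0,t)-1}\Big).
\end{equation}
By \eqref{spendall} at the earlier times, $b_0>b_1>\dots>b_k$. So for $x\le b_k$
and $j\le k$ we have $(MF(\cdot,t_j))(x)=c(x)F(0,t_j)$. Consequently
\[
F(x,t)=1+c(x)\,\frac{F(0,t)-1}{u},
\]
which gives \eqref{spendall} and $N=1$.

We have $F(0,t)\le e^{ut}$ and $e^{ut}-1\le u(e^t-1)$. Hence
$e^{t+Y}\ge e^{2t}/(e^t-1)\ge4$, and $\Nu\ge3(\log4-1)>1$. Next,
$F(0,t_k)=(1+uh)^k\ge e^{\alpha t_k}$ and $Y\le2b_k$. Therefore
\[
1-e^{-Y}\le2(1-e^{-b_k})=\frac{2u}{F(0,t_k)-v}\le\frac{2}{F(0,t_k)}
\le2e^{-\alpha t_k},
\]
and $\Nl\le0.65+(h+\log2)/2<1$. This proves \eqref{bounds} for $x\le b_k$, and
it completes the case $k=0$.

\emph{Step 2: the equations for $x>b_k$.} Let $y=y(x)$ and $z=x-y$ be given by
lemma \ref{lem:foc} for $f=F(\cdot,t_k)$, so that $y=Y(z,t_k)$. After excluding
finitely many $x$, we may assume that $f$ is smooth and \eqref{bounds} holds at
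time $t_k$ at both $x$ and $z$. Then
\[
\hat N:=1/y'(x)=1+N(z,t_k).
\]
We fix such an $x$ and let $t$ vary in $[t_k,t_{k+1}]$. The quantities $y$, $z$,
$\hat N$ and $\hat\pi=ve^{-y}$ do not depend on $t$. Define
\begin{gather*}
\theta=Y_x,\qquad s=Y-y,\qquad g=1-e^{-s},\qquad R=\frac{F_t}{F},\\
\omega=\frac{1-\hat\pi}{1-\pi},\qquad \Gamma=\frac{Re^{s}}{\omega^2},\qquad
\varepsilon=\frac{\hat\pi g^2}{(1-\pi)^2}.
\end{gather*}
Note that $\hat\pi=e^s\pi$. Since $uf\le Mf\le f$, we have
\begin{equation}\label{R}
u/(1+h)\le R\le1 .
\end{equation}

Let $E=F+F_x$. By \eqref{envelope}, $E_t=f(z)$ and $F_{xt}=\hat\pi E_t$. Thus
$F=(1-\pi)E$ and $F_t=(1-\hat\pi)E_t$, so that $E_t/E=R/\omega$. Differentiating
$\pi=F_x/E$ gives $\pi_t=(\hat\pi-\pi)E_t/E$, that is,
\begin{equation}\label{Yt}
Y_t=-\frac{E_t}{E}\,(e^s-1)=-\Gamma\omega g .
\end{equation}
Put $\ell=\pi/(1-\pi)$ and $\hat\ell=\hat\pi/(1-\hat\pi)$. Then
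\[
\partial_x\log E=\ell(1-\theta),\qquad
\partial_x\log E_t=\hat\ell(1-y'),\qquad s_x=\theta-y' .
\]
Differentiating \eqref{Yt} with respect to $x$, we obtain
\[
\theta_t=\Gamma\omega\big[y'-\theta-g\hat\ell(1-y')+g\ell(1-\theta)\big].
\]
As $1+g\hat\ell=1/\omega$ and $g(\hat\ell-\ell)=\varepsilon/\omega$, this reads
\begin{equation}\label{thetat}
\theta_t=\Gamma\big[y'-\theta-\varepsilon(1-\theta)\big].
\end{equation}
In particular, $1-\theta$ solves a linear equation with the non-negative source
$\Gamma(1-y')$, so $\theta\le1$ throughout. Wherever $\theta>0$, equation
\eqref{thetat} is equivalent to
\begin{equation}\label{Nt}
N_t=\Gamma\Big[N-\frac{N^2}{\hat N}+\varepsilon N(N-1)\Big].
\end{equation}

At time $t_k$ we have $s=\int_z^x Y_x(\xi,t_k)\,d\xi>0$. The interval of
integration has length $y$, and $\Nl(\cdot,t_k)$ is increasing. By \eqref{Yt},
$s$ decreases in $t$ and stays positive. So \eqref{bounds} at time $t_k$ yields,
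for all $t\in[t_k,t_{k+1}]$,
\begin{equation}\label{gap}
0<s\le y,\qquad \Nl(z,t_k)\le y/s .
\end{equation}
It follows that
\begin{equation}\label{omega}
0\le1-\omega=\frac{\hat\pi g}{1-\pi}\le\frac{g}{24},\qquad \Gamma\ge R .
\end{equation}
Finally, $Y(x,t)\ge y\ge b_k\ge Y(0,t)$, so $\Nu>1$ by step 1.

\emph{Step 3: the bound $\theta\ge1/\Nu$.} The bound holds at $t_k$. It is
therefore enough to show that $N_t<\Nu_t$ at every time at which $N=\Nu$.
Consider such a time. We first claim that
\begin{equation}\label{small}
\varepsilon N^2<1 .
\end{equation}
By \eqref{gap} we have $1-e^{-y}\ge g$ and
$\alpha t_k\le 2y/s-1.3-\log g$. Since $N=3(t+y+s-1)$, this gives
\begin{equation}\label{Nbound}
\frac{\alpha N}{3}\le y\Big(1+\frac2s\Big)+(s-\log g-2.24).
\end{equation}
If $s\ge2$, then $-\log g<0.24$. The last bracket is then at most
$s-2\le y(1-2/s)$, and $\alpha N/3\le2y$.

If $s<2$, then $g<7/8$. Also $g(1+2/s)\le2$, which is the inequality
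$\tanh(s/2)\le s/2$. The last bracket in \eqref{Nbound} equals
$-\log(g(1-g))-2.24$. It is negative for $g\ge1/8$, because $\log(64/7)<2.24$.
For $g<1/8$ we have $-\log(1-g)<0.14$, so its product with $g$ is at most
$g(-\log g-2.1)\le e^{-3.1}<0.05$.

In all cases $\alpha gN/3\le2y+0.05$. The maximum of $e^{-y}(2y+0.05)^2$ over
$y\ge0$ is $16e^{-1.975}<2.23$. Hence
\[
\varepsilon N^2\le\frac{9v}{\alpha^2u^2}\,e^{-y}(2y+0.05)^2
\le\frac{9\cdot0.04\cdot2.23}{0.95^2\cdot0.96^2}<0.97,
\]
which proves \eqref{small}.

By the upper bound at $(z,t_k)$, we have $\hat N\le1+3(t_k+y-1)\le N+1-3s$.
Moreover, $N-N^2/\hat N\le\hat N-N$. So \eqref{Nt} and \eqref{small} give
\[
N_t<\Gamma(2-3s).
\]
On the other hand, $R\le1$ implies $1\ge\Gamma\omega^2(1-g)$. Using \eqref{Yt},
\eqref{omega} and $g(2-3g)\le1/3$, we get
\begin{align*}
\Nu_t=3(1+Y_t)&\ge3\Gamma\big[\omega^2(1-g)-\omega g\big]\\
&\ge3\Gamma\big[1-2g-(1-\omega)(2-3g)\big]
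\ge\Gamma\big[3(1-2g)-\tfrac1{24}\big].
\end{align*}
Since $1-2g+s=2e^{-s}-1+s\ge\log2$, we conclude that
\[
\Nu_t-N_t>\Gamma\big(3\log2-2-\tfrac1{24}\big)>0 .
\]

\emph{Step 4: the bound $N\ge\Nl$.} We now know that $1\le N\le\Nu$. It is enough
to show that $N_t>\Nl_t$ at every time at which $N=\Nl$. Put
\[
\delta=\frac{e^s-1}{e^Y-1}=1-\frac{1-e^{-y}}{1-e^{-Y}} .
\]
By \eqref{gap} we have $Y\le2y$. Hence $0\le\delta\le1/2$ and
$\log(1-\delta)\ge-2\delta$. At a time at which $N=\Nl$, it follows that
\[
\hat N\ge1+\Nl(z,t_k)\ge N+\Delta,\qquad \Delta:=1-\delta-h/2\in(0,1).
\]
By \eqref{Nt}, together with $\Gamma\ge R$ and $N\ge1$,
\[
N_t\ge R\,\frac{N\Delta}{N+\Delta}\ge\frac{R\Delta}{2}.
\]
By \eqref{Yt} and $\omega\le1$, we have $Y_t\le-R(e^s-1)$, so that
\[
\Nl_t=\frac12\Big(\alpha+\frac{Y_t}{e^Y-1}\Big)\le\frac{\alpha-R\delta}{2}.
\]
Thus $2(N_t-\Nl_t)\ge R(1-h/2)-\alpha$. This is positive by \eqref{R}, because
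$0.96\cdot0.9975/1.005>0.95$. The induction is complete.
\end{proof}

\begin{proposition}[Property (B) for $v\le1/25$]\label{prop:B}
Let assumption \ref{ass:b} hold and let $t>0$. Then $P(\cdot,t)$ is strictly
log-concave. The bomber's optimal expenditure $K(x,t)$ is unique, and it is
strictly increasing in $x$ on $[0,\infty)$.
\end{proposition}

\begin{proof}
Write $Y^h$ for the function $Y(\cdot,t)$ of lemma \ref{lem:bounds}. By
\eqref{bounds}, it is increasing and $1$-Lipschitz, and
\begin{equation}\label{strict}
(t+Y^h(x')-1)^2-(t+Y^h(x)-1)^2\ge\tfrac23(x'-x),\qquad x<x'.
\end{equation}
By \eqref{spendall}, as $h\to0$,
\[
Y^h(0)\to b(t):=\log\Big(1+\frac{u}{e^{ut}-1}\Big)>0 .
\]
Along a subsequence, $Y^h$ therefore converges locally uniformly to a positive,
non-decreasing, $1$-Lipschitz function $Y^0$. The limit satisfies \eqref{strict},
so it is strictly increasing. Passing to the limit in
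\[
\log F^h(x,t)=\log F^h(0,t)+\int_0^x\frac{v}{e^{Y^h(\xi)}-v}\,d\xi,
\]
we see that $\log P(\cdot,t)$ has the continuous and strictly decreasing
derivative $v/(e^{Y^0}-v)$. Hence lemma \ref{lem:foc} applies to $f=P(\cdot,t)$,
with $Y_f=Y^0$. It gives $K(x,t)=x$ for $x\le b(t)$. For larger $x$ it gives
$K(x,t)=Y^0(z)$, where $z+Y^0(z)=x$. This function is strictly increasing.
\end{proof}

\section{Illustrations}

\subsection{A fighter with geometric hit probability}

Let $\X=\{0,1,\dots\}$ and $a(y)=1-q^y$, where $0<q<1$. By proposition
\ref{prop:A}, the optimal policy for each stock is described by switching times,
at which the salvo grows as the end of the flight approaches.

For two missiles the switching time is explicit. Since $V$ is non-decreasing in
$t$, \eqref{fighter} shows that $V(x,t)$ is at most $1-e^{-t}$ times the optimal
value of an encounter, so it is never optimal to hold fire. Hence
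$V(1,t)=(1-q)(1-e^{-t})$. Firing both missiles yields $1-q^2$, and firing one
yields $(1-q)[1+(1-vq)(1-e^{-t})]$. If $q(1+v)\ge1$, both are always fired.
Otherwise $K(2,t)=2$ exactly when
\[
t<t^*=\log\frac{1-vq}{1-q-vq}.
\]
For $q=1/3$ we get $t^*=\log\frac{2+u}{1+u}$, which falls from $0.693$ at $u=0$
to $0.405$ at $u=1$. A more vulnerable fighter thus starts firing both missiles
earlier in the flight.

\subsection{The continuous bomber}

Under assumption \ref{ass:b}, the proof of proposition \ref{prop:B} shows that
the whole stock is fired exactly when $x\le b(t)$. This agrees with the boundary
found in \cite{BGS,Bartroff}. Beyond it, \eqref{strict} and the Lipschitz bound
on $Y^0$ give, for almost every $x>b(t)$,
\[
\frac{1}{3(t+K(x,t))-2}\le\frac{\partial K}{\partial x}(x,t)\le\frac12 .
\]
So a definite share of each additional unit of ammunition is fired at the present
enemy, and at least half of the unit is kept.

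\section{Conclusions}

We proved that the general fighter fires no more when more time remains, whatever
its vulnerability, in both the discrete and the continuous versions of the
problem. This answers one of the two questions singled out in \cite{Weber}. For
the other, we proved that the continuous bomber fires more when it has more,
provided that $v\le1/25$. Both proofs follow a weighted average over the
remaining time and compare it with its integrand.

The constant $1/25$ is not optimized. However, step 3 of lemma \ref{lem:bounds}
needs the last term in \eqref{thetat} to be small, and we expect that values of
$v$ near one require a further idea. Our argument also says nothing about (B) for
discrete ammunition in continuous time, which is the original setting of
\cite{KB}.

\end{document}
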